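\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\Hs}{H_\#}
\newcommand{\Hh}{H_\#^{1/2}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ess}{\mathrm{ess}}
\newcommand\norm[1]{\lVert #1 \rVert}
\newcommand\inner[1]{\langle #1 \rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sinc}{sinc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{A short proof of the Casida representation for the adiabatic Dyson equation}
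\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Corso's theorem that the adiabatic Dyson equation of time-dependent density functional theory is solved by the resolvent of an operator version of the Casida matrix. The solution is read off from one entry of the semigroup generated by a $2\times2$ operator matrix. Duhamel's formula for this entry is the Dyson equation, and its Laplace transform is the Casida formula. The argument needs no scale of Sobolev spaces, no interpolation and no inversion of the dielectric operator. We also give a short proof of the companion theorem that relatively compact adiabatic approximations preserve the maximal domain of meromorphic continuation of the response function. Both results are obtained in their original generality, and neither requires a spectral gap.
\end{abstract}

\tableofcontents

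\section{Introduction}

In linear response time-dependent density functional theory, the density-density response function of interacting electrons is approximated starting from the response function $\chi_H$ of a reference Hamiltonian $H$, usually the Kohn--Sham Hamiltonian. The interaction enters through an operator $F$ that maps densities to potentials. When $F$ acts instantaneously, the approximation $\chi_F$ is determined by the \emph{adiabatic Dyson equation}
\begin{equation}\label{eq:Dyson}
\chi_F(t)=\chi_H(t)+\int_0^t\chi_H(t-s)F\chi_F(s)\dd s,\qquad t\ge0 .
\end{equation}
In a finite basis, solving \eqref{eq:Dyson} amounts to diagonalizing the Casida matrix \cite{Casida}.

For continuum systems, equation \eqref{eq:Dyson} was analyzed in the random phase approximation by Corso, Dupuy and Friesecke \cite{CDF}, and for general $F$ by Corso \cite{Corso}. The central result of the latter work \cite[Theorem~2.3]{Corso} expresses the Fourier transform of $\chi_F$ through the resolvent of a self-adjoint \emph{Casida operator} $\cC$. Its proof compares $z^2-\cC$ with an operator pencil on a scale of Sobolev spaces of positive and negative order, and then inverts the dielectric operator $1-\widehat{\chi_H}(z)F$ for large $\operatorname{Im}z$. Convergence of the Fourier integral on the whole half-plane in the statement comes from a further formula in the time domain, which rests on interpolation. A second theorem \cite[Theorem~2.7]{Corso} shows that the maximal domain of meromorphic continuation is unchanged by relatively compact $F$. It is proved by comparing both the Casida operator and its unperturbed version on two different reducing subspaces.

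The closest later work known to us is that of Dupuy, Letournel and Levitt \cite{DLL}. They write the linearized Kohn--Sham equations as a real Hamiltonian system, obtain the response function from its flow, and show that the ionization threshold does not move. Their setting is a molecule with a smooth local exchange-correlation functional at a non-degenerate local minimum of the energy, so that the linearization is stable. The theorems of \cite{Corso} concern an abstract $H$ and allow unstable $F$, and we are not aware of another proof in that generality.

The present article contributes the following.
\begin{enumerate}[label=(\arabic*)]
\item We prove the Casida representation in two steps, from the bounded perturbation theorem for semigroups. The first step constructs $\chi_F$ and bounds its growth. The second eliminates one unknown from a system of two linear equations.
\item We prove the invariance of the maximal domain by a single application of Weyl's theorem. The point is that the states which cannot be seen through the density form a subspace that does not depend on $F$.
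\end{enumerate}

\begin{remark*}[Origin of the ideas]
The statements and the definition of $\cC$ are those of \cite{Corso}. Viewing the response as part of a linear Hamiltonian flow is the approach of \cite{DLL}, and the link between Dyson equations and Duhamel's formula is standard. In the usual Casida coordinates, the second splitting in \eqref{eq:L} below is the familiar separation of the diagonal and off-diagonal blocks of a random phase or Bogoliubov matrix; compare \cite{Thouless,BD}. The subspace in (2) is the unobservable subspace of linear control theory, whose invariance under output injection is classical \cite[Chapter~3]{Wonham}. Our contribution is to show that these devices suffice. No result of \cite{Corso,CDF,DLL} is used in the proofs.
\end{remark*}

\section{Main results}

Let $(\Omega,\mu)$ be a measure space, and let $H$ be a self-adjoint operator on $\bigwedge_{j=1}^N L^2(\Omega,\mathrm d\mu)$.

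\begin{assumption}\label{as:H}
The number $\mathcal E_0\coloneqq\inf\sigma(H)$ is finite and is a simple eigenvalue of $H$.
\end{assumption}

This is all that we require of $H$. In \cite{Corso}, the eigenvalue $\mathcal E_0$ is also taken to be isolated and $H$ is taken to be real. Let $\Psi_0$ be a normalized ground state, and put
\[
\cH\coloneqq\{\Psi_0\}^\perp,\qquad \Hs\coloneqq(H-\mathcal E_0)|_{\cH}.
\]
The operator $\Hs$ is self-adjoint, non-negative and injective. The density of a wave function $\Phi$ is $\rho_\Phi(r)=N\int_{\Omega^{N-1}}|\Phi(r,\cdot)|^2$, and $\rho_0\coloneqq\rho_{\Psi_0}$. Potentials and density variations belong to
\[
L^2_{\rho_0}\coloneqq L^2(\{\rho_0>0\},\rho_0\dd\mu)\quad\text{and}\quad L^2_{1/\rho_0}\coloneqq L^2(\{\rho_0>0\},\rho_0^{-1}\dd\mu),
\]
respectively. These spaces are in duality through $\int\overline fg\dd\mu$, and adjoints and symmetry of operators on them refer to this pairing.

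\subsection{The Dyson density-density response function}

Define $B:\cH\to L^2_{1/\rho_0}$ by
\[
(B\Phi)(r)=N\int_{\Omega^{N-1}}\overline{\Psi_0(r,\cdot)}\,\Phi(r,\cdot).
\]
The Cauchy--Schwarz inequality gives $|B\Phi|^2\le\rho_0\rho_\Phi$, so $\norm B\le\sqrt N$. Its adjoint $B^*:L^2_{\rho_0}\to\cH$ is $B^*f=\bigl(\sum_jf(r_j)-\int f\rho_0\dd\mu\bigr)\Psi_0$. The response function of $H$ is
\[
\chi_H(t)=-2B\sin(t\Hs)B^*,\qquad t\ge0 .
\]

From now on, $F\in\mathcal B(L^2_{1/\rho_0},L^2_{\rho_0})$ is symmetric. Then
\[
K\coloneqq B^*FB
\]
is bounded and self-adjoint on $\cH$, and we write $\kappa\coloneqq\norm K$. The \emph{Casida operator} $\cC$ is the self-adjoint operator on $\cH$ associated with the form
\begin{equation}\label{eq:q}
q(\Psi,\Phi)=\inner{\Hs\Psi,\Hs\Phi}+2\inner{\Hh\Psi,K\Hh\Phi},\qquad \Psi,\Phi\in D(\Hs).
\end{equation}
We check in Section~\ref{sec:casida} that $\cC$ is well defined and that $\cC\ge-\kappa^2$. The main theorem is the following; it is Theorem~2.3 of \cite{Corso}.

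\begin{theorem}[Casida representation]\label{thm:main}
Equation \eqref{eq:Dyson} has a unique strongly continuous solution $\chi_F:[0,\infty)\to\mathcal B(L^2_{\rho_0},L^2_{1/\rho_0})$, and $\norm{\chi_F(t)}\le2\norm B^2e^{\kappa t}$. For $|\operatorname{Im}z|>\kappa$, the operator $\Hh(z^2-\cC)^{-1}\Hh$, defined on $D(\Hh)$, extends to a bounded operator on $\cH$. The Fourier transform of $\chi_F$ converges absolutely for $\operatorname{Im}z>\kappa$ and is given by
\begin{equation}\label{eq:main}
\widehat{\chi_F}(z)=2B\,\Hh(z^2-\cC)^{-1}\Hh\,B^* .
\end{equation}
\end{theorem}

\begin{remark*}[The lower half-plane]
In \cite{Corso}, formula \eqref{eq:main} is stated for $|\operatorname{Im}z|>\kappa$. For $\operatorname{Im}z<0$ the Fourier integral diverges in general, even when $F=0$. There, \eqref{eq:main} is to be read as the even extension of $\widehat{\chi_F}$. This extension is the analytic continuation whenever $\{z:z^2\notin\sigma(\cC)\}$ is connected; see the remark at the end of Section~\ref{sec:main}.
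\end{remark*}

The formula in the time domain \cite[Corollary~2.4]{Corso} is a quick consequence. Here $\sinc\sqrt\lambda=\sin(\sqrt\lambda)/\sqrt\lambda$ is regarded as an entire function of $\lambda$.

\begin{corollary}[Time-domain formula]\label{cor:time}
For $t\ge0$, the operator $\Hh\,t\sinc(t\sqrt\cC)\,\Hh$ extends from $D(\Hh)$ to a bounded operator on $\cH$, and
\[
\chi_F(t)=-2B\,\Hh\,t\sinc(t\sqrt\cC)\,\Hh\,B^* .
\]
\end{corollary}

\subsection{Invariance of the maximal domain}

Let $(A,J)$ be either of the pairs $(\Hs,B)$ and $(\cC,B\Hh)$. The \emph{single-particle spectrum} $\sigma_1(A)$ consists of those $\lambda\in\R$ such that $JP^A(I)\ne0$ for every bounded open interval $I\ni\lambda$. Its essential part $\sigma_1^\ess(A)$ is what remains after removing the isolated points $\lambda$ of $\sigma_1(A)$ with $\rank JP^A(\{\lambda\})<\infty$. Following \cite{Corso}, we define the \emph{maximal domains}
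\[
\cD\coloneqq\{z\in\C:\pm z\notin\sigma_1^\ess(\Hs)\},\qquad
\cD_F\coloneqq\{z\in\C:z^2\notin\sigma_1^\ess(\cC)\}.
\]
The name comes from their role as the largest domains of meromorphic continuation of $\widehat{\chi_H}$ and $\widehat{\chi_F}$ \cite[Theorem~2.1 and Corollary~2.6]{Corso}. Our proof uses only the definitions. The next statement is Theorem~2.7 of \cite{Corso}.

\begin{theorem}[Invariance of the maximal domain]\label{thm:domain}
If $K$ is compact from $D(\Hs)$, with the graph norm, to $\cH$, then $\cD_F=\cD$.
\end{theorem}

For the verification of the hypotheses in the random phase and adiabatic local density approximations, see \cite[Section~2.4]{Corso}.

\medskip
\noindent\textit{Outline of the paper.} Section~\ref{sec:background} states the three textbook results on which we rely. Section~\ref{sec:proofs} contains the proofs.

\subsection*{Notation}

Inner products are linear in the second argument, and $\mathcal B(X,Y)$ is the space of bounded operators from $X$ to $Y$. We write $P^A$ for the spectral measure of a self-adjoint operator $A$, and $\sigma^\ess(A)$ for its essential spectrum. A densely defined bounded operator is identified with its continuous extension. The Fourier transform of a function on $[0,\infty)$ is $\widehat f(z)=\int_0^\infty e^{izt}f(t)\dd t$. Integrals of operators are taken in the strong sense.

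\section{Mathematical background}\label{sec:background}

\subsection{Semigroups}

If $A$ is self-adjoint on $\cH$, the spectral theorem shows that
\begin{equation}\label{eq:rotation}
L_A\coloneqq\begin{pmatrix}0&A\\-A&0\end{pmatrix}
\quad\text{generates the unitary group}\quad
e^{tL_A}=\begin{pmatrix}\cos tA&\sin tA\\-\sin tA&\cos tA\end{pmatrix}
\end{equation}
on $\cH\oplus\cH$, where $D(L_A)=D(A)\oplus D(A)$.

\begin{lemma}[Bounded perturbations {\cite[II.1.10, III.1.3, III.1.7]{EN}}]\label{lem:semigroup}
Let $L_0$ generate a strongly continuous unitary group, and let $W$ be bounded. Then $L=L_0+W$, with domain $D(L_0)$, generates a strongly continuous semigroup. For $t\ge0$,
\[
\norm{e^{tL}}\le e^{t\norm W},\qquad
e^{tL}=e^{tL_0}+\int_0^te^{(t-s)L_0}\,W\,e^{sL}\dd s .
\]
Moreover, $\int_0^\infty e^{-\zeta t}e^{tL}\dd t=(\zeta-L)^{-1}$ for $\operatorname{Re}\zeta>\norm W$.
\end{lemma}

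\subsection{Quadratic forms and essential spectra}

\begin{lemma}[Representation theorem {\cite[Theorems VI.2.1 and VI.2.6]{Kato}}]\label{lem:form}
Let $q$ be a densely defined closed symmetric form with lower bound $\gamma$. There is a self-adjoint operator $A\ge\gamma$ with the following property: $w\in D(A)$ and $Aw=g$ if and only if $w\in D(q)$ and $q(\Psi,w)=\inner{\Psi,g}$ for all $\Psi\in D(q)$.
\end{lemma}

\begin{lemma}[Weyl's theorem {\cite[Theorem XIII.14]{RS4}}]\label{lem:Weyl}
If two self-adjoint operators have a compact resolvent difference at some common point of their resolvent sets, then their essential spectra coincide.
\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{The Casida operator}\label{sec:casida}

We first check that \eqref{eq:q} defines an operator, using the same estimate as \cite{Corso}. Since $\norm{\Hh\Phi}^2\le\norm\Phi\,\norm{\Hs\Phi}$, we have
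\[
\bigl(\norm{\Hs\Phi}-\kappa\norm\Phi\bigr)^2\le q(\Phi,\Phi)+\kappa^2\norm\Phi^2\le\bigl(\norm{\Hs\Phi}+\kappa\norm\Phi\bigr)^2 .
\]
Thus $q\ge-\kappa^2$, and the form norm of $q$ is equivalent to the graph norm of $\Hs$, so $q$ is closed. Lemma~\ref{lem:form} yields $\cC\ge-\kappa^2$ with $D(\cC)\subset D(\Hs)$. In particular, $z^2\notin\sigma(\cC)$ if $|\operatorname{Im}z|>\kappa$, because $z^2$ is then either non-real or less than $-\kappa^2$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We write one operator on $D(\Hs)\oplus D(\Hs)$ in two ways:
\begin{equation}\label{eq:L}
L\coloneqq\begin{pmatrix}0&\Hs\\-\Hs-2K&0\end{pmatrix}
=L_{\Hs}-\begin{pmatrix}0&0\\2K&0\end{pmatrix}
=L_{\Hs+K}-\begin{pmatrix}0&K\\K&0\end{pmatrix}.
\end{equation}
Lemma~\ref{lem:semigroup} applies to both splittings. Let $S(t)$ be the upper right entry of $e^{tL}$.

\medskip
\noindent\emph{Step 1: Duhamel's formula is the Dyson equation.}
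In the second splitting the perturbation has norm $\kappa$, so $\norm{S(t)}\le e^{\kappa t}$. By \eqref{eq:rotation}, the upper right entry of Duhamel's formula for the first splitting is
\[
S(t)=\sin(t\Hs)-2\int_0^t\sin\bigl((t-s)\Hs\bigr)\,B^*FB\,S(s)\dd s .
\]
Multiplying by $-2B$ on the left and by $B^*$ on the right, we see that
\begin{equation}\label{eq:chiS}
\chi_F(t)\coloneqq-2BS(t)B^*
\end{equation}
is a strongly continuous solution of \eqref{eq:Dyson}. The difference $d$ of two such solutions satisfies $\norm{d(t)f}\le2\norm B^2\norm F\int_0^t\norm{d(s)f}\dd s$ for every $f$, and so vanishes by Gronwall's lemma. This proves existence, uniqueness and the growth bound. Hence the Fourier integral converges absolutely for $\operatorname{Im}z>\kappa$.

\medskip
\noindent\emph{Step 2: The Laplace transform is the Casida formula.}
Let $\operatorname{Im}z>\kappa$, $\zeta=-iz$ and $\Phi\in D(\Hh)$. Put $(u,v)=(\zeta-L)^{-1}(0,\Phi)$. By Lemma~\ref{lem:semigroup} we have $u=\widehat S(z)\Phi$. By definition, $u,v\in D(\Hs)$ and
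\[
\zeta u=\Hs v,\qquad(\Hs+2K)u=\Phi-\zeta v .
\]
Set $w=\zeta^{-1}\Hh v$. The first equation says that $\Hh w=u$, and in particular $w\in D(\Hs)$. The second gives, for all $\Psi\in D(\Hs)$,
\[
q(\Psi,w)=\inner{\Hh\Psi,(\Hs+2K)u}=\inner{\Hh\Psi,\Phi-\zeta v}=\inner{\Psi,\Hh\Phi+z^2w}.
\]
By Lemma~\ref{lem:form}, this means that $w\in D(\cC)$ and $(z^2-\cC)w=-\Hh\Phi$. Therefore
\begin{equation}\label{eq:Shat}
\widehat S(z)\Phi=\Hh w=-\Hh(z^2-\cC)^{-1}\Hh\Phi .
\end{equation}
Thus $\Hh(z^2-\cC)^{-1}\Hh$ extends to the bounded operator $-\widehat S(z)$. Since it depends only on $z^2$, it is also bounded for $\operatorname{Im}z<-\kappa$. Formula \eqref{eq:main} follows from \eqref{eq:chiS}. \qed

\begin{remark*}[Analytic continuation]
Fix $c>\kappa^2$ and let $T=\Hh(\cC+c)^{-1}$, which is bounded by the closed graph theorem. For $z^2\notin\sigma(\cC)$, the spectral theorem and \eqref{eq:Shat} give
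\[
\Hh(z^2-\cC)^{-1}\Hh=-\widehat S(i\sqrt c)+(z^2+c)\,T\,(\cC+c)(z^2-\cC)^{-1}\,T^*
\]
on $D(\Hh)$. Hence the right-hand side of \eqref{eq:main} is a bounded operator, holomorphic in $z$, on all of $\{z:z^2\notin\sigma(\cC)\}$.
\end{remark*}

\subsection{Proof of Corollary~\ref{cor:time}}

For $\lambda\ge-\kappa^2$ and $t\ge0$ we have $|t\sinc(t\sqrt\lambda)|\le te^{\kappa t}$. The Fourier transform of $t\sinc(t\sqrt\lambda)$ is $(\lambda-z^2)^{-1}$ for $\operatorname{Im}z>\kappa$. Let $\Psi,\Phi\in D(\Hh)$. By the spectral theorem and \eqref{eq:Shat}, the continuous functions
\[
\inner{\Psi,S(t)\Phi}\qquad\text{and}\qquad\inner{\Hh\Psi,\,t\sinc(t\sqrt\cC)\,\Hh\Phi}
\]
have the same transform for $\operatorname{Im}z>\kappa$, so they are equal. As $\Hh$ is self-adjoint, it follows that $S(t)=\Hh\,t\sinc(t\sqrt\cC)\,\Hh$ on $D(\Hh)$. Now use \eqref{eq:chiS}. \qed

\subsection{Proof of Theorem~\ref{thm:domain}}

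Fix $c>\kappa^2$, and put
\[
J=B\Hh,\qquad R_F=(\cC+c)^{-1},\qquad T_F=\Hh R_F .
\]
The operator $T_F$ is bounded by the closed graph theorem, so the \emph{dark subspace}
\[
\cN_F\coloneqq\{\Phi\in\cH:JR_F^n\Phi=0\text{ for all }n\ge1\}
\]
is closed. We write $R_0$, $T_0$, $\cN_0$ and $\cD_0$ for the objects obtained with $F=0$, in which case $\cC=\Hs^2$. Removing the dark subspace turns the single-particle spectrum into an ordinary spectrum.

\begin{lemma}[Removing the dark subspace]\label{lem:dark}
The subspace $\cN_F$ reduces $\cC$, and $\sigma_1^\ess(\cC)=\sigma^\ess\bigl(\cC|_{\cN_F^\perp}\bigr)$.
\end{lemma}

\begin{proof}
The subspace $\cN_F$ is invariant under the bounded self-adjoint operator $R_F$. It therefore reduces $R_F$, and with it $\cC$ and every bounded Borel function of $\cC$.

Let $P=P^\cC(I)$ with $I$ a bounded Borel set. Then $JP=JR_F\,(\cC+c)P$ vanishes on $\cN_F$. Conversely, if $JP=0$, then $JR_F^nP=JPR_F^n=0$ for all $n$, so $\ran P\subset\cN_F$. Hence $JP=0$ if and only if $P$ vanishes on $\cN_F^\perp$. This shows that $\sigma_1(\cC)=\sigma(\cC|_{\cN_F^\perp})$.

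If $\cC\Phi=\lambda\Phi$, then $JR_F^n\Phi=(\lambda+c)^{-n}J\Phi$, so $J\Phi=0$ if and only if $\Phi\in\cN_F$. Thus $\rank JP^\cC(\{\lambda\})$ is the multiplicity of $\lambda$ as an eigenvalue of $\cC|_{\cN_F^\perp}$. The discrete parts of the two spectra therefore agree, and so do the essential parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Evaluating the forms of $\cC+c$ and $\Hs^2+c$ at the pair $(R_F\Psi,R_0\Phi)$ gives $\inner{\Psi,R_0\Phi}$ and $\inner{\Psi,R_F\Phi}$, respectively. By \eqref{eq:q}, the difference is $2\inner{T_F\Psi,KT_0\Phi}$. Taking adjoints as well, we obtain
\begin{equation}\label{eq:resolvent}
R_0-R_F=2T_F^*KT_0=2T_0^*KT_F .
\end{equation}
Since $KT_0=B^*FJR_0$ vanishes on $\cN_0$, we have $R_F=R_0$ on $\cN_0$. This subspace is invariant under $R_0$, so $R_F^n=R_0^n$ on it for every $n$. Hence $\cN_0\subset\cN_F$. The last expression in \eqref{eq:resolvent} gives the reverse inclusion in the same way. Thus $\cN_F=\cN_0$.

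The operator $T_0=\Hh(\Hs^2+c)^{-1}$ maps $\cH$ boundedly into $D(\Hs)$. By hypothesis $KT_0$ is then compact, and by \eqref{eq:resolvent} so is $R_0-R_F$. By Weyl's theorem, the restrictions of $\cC$ and $\Hs^2$ to $\cN_F^\perp=\cN_0^\perp$ have the same essential spectrum. Lemma~\ref{lem:dark}, applied to $F$ and to $0$, now gives $\cD_F=\cD_0$.

Finally, $\cD_0=\cD$ is a matter of comparing definitions. For a bounded Borel set $I$, the injective operator $\Hh$ maps $\ran P^{\Hs}(I)$ onto a dense subspace of itself. So $JP^{\Hs}(I)$ and $BP^{\Hs}(I)$ have the same rank, finite or infinite. Since $\lambda\mapsto\lambda^2$ is a homeomorphism of $[0,\infty)$, we get $\sigma_1^\ess(\Hs^2)=\{\lambda^2:\lambda\in\sigma_1^\ess(\Hs)\}$, which says that $\cD_0=\cD$.
\end{proof}

\end{document}
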